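# The Benjamini–Hochberg Procedure Controls the FDR for All Pairwise Comparisons of Many Normal Means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini and Yekutieli asked in 2001 whether the Benjamini–Hochberg procedure controls the false discovery rate (FDR) for all pairwise comparisons of normal means. We prove that it does in the balanced one-way layout with $k$ groups, for every mean vector and every level $\alpha\le1/2$, once $k/\alpha$ exceeds an absolute constant. The bound is $\mathrm{FDR}\le\alpha(k-g)/(k-1)$, where $g$ is the number of distinct means, and it has no error term. With known variance, this answers the question for all but finitely many $k$, and for every $k$ below a universal level. Studentized statistics are covered under a mild condition on the degrees of freedom. We do not compute the constant.

## 1. The conjecture and the theorem

Comparing every pair among several treatments is one of the oldest problems of multiple testing. Since the number of pairs grows quadratically, it is natural to control the false discovery rate, using the Benjamini–Hochberg (BH) procedure (Benjamini and Hochberg, 1995).

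The usual guarantee for BH requires positive regression dependence (Benjamini and Yekutieli, 2001). Pairwise differences do not have this property (Yekutieli, 2008), and the validity of BH for them has remained open even in a balanced design.

The setting is as follows. Let $k\ge3$, and let $Y_a\sim\mathcal N(\mu_a,1)$, $1\le a\le k$, be independent group means, measured in units of their standard error. Let $\nu S^2\sim\chi^2_\nu$ be independent of them. Known variance corresponds to $\nu=\infty$ and $S=1$. Each of the $m=\binom k2$ hypotheses $\mu_a=\mu_b$ has the $p$-value
$$P_{ab}=2\overline F_\nu\left(\frac{|Y_a-Y_b|}{\sqrt2\,S}\right),$$
where $\overline F_\nu$ is the upper tail of Student's distribution. For real $r\ge0$, put
$$t_r=\alpha r/m,\qquad N(r)=\#\{a<b:P_{ab}\le t_r\}.$$
BH finds the largest integer $R\in[0,m]$ with $N(R)\ge R$ and rejects the pairs with $P_{ab}\le t_R$. If $V$ of these have equal means, then $\mathrm{FDR}=\mathbb E[V/\max(R,1)]$. The question is:

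> *Is $\mathrm{FDR}\le\alpha$ for every mean vector $\mu$?*

Simulations by Williams, Jones and Tukey (1999) and by Keselman, Cribbie and Holland (1999) suggest that it is. Benjamini and Yekutieli (2001) wrote: "*Another important open question is whether the same procedure controls the FDR when testing pairwise comparisons of normal means, either Studentized or not.*" Liu, Leung and Shao (2023) describe the balanced, normal, equal-variance case as a hard open problem.

Write $\Lambda=\log(k/\alpha)$, and let $g$ be the number of distinct values among $\mu_1,\dots,\mu_k$.

**Theorem 1 (BH controls the FDR for pairwise comparisons).** *There is an absolute constant $K$ with the following property. If $0<\alpha\le1/2$, $k/\alpha\ge K$ and $\max(k,\Lambda^4)\le\nu\le\infty$, then for every $\mu\in\mathbb R^k$,*
$$\mathrm{FDR}\le\frac{k-g}{k-1}\,\alpha\le\alpha .$$

*Proof.* Section 3 reduces the theorem to a bound for one null pair. Sections 4–7 and the appendix prove that bound. ∎

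With known variance, the theorem covers all $\alpha\le1/2$ when $k\ge K/2$, and all $k$ when $\alpha\le3/K$. A balanced layout with at least two observations per group has $\nu\ge k$. For large $k$, its Studentized comparisons are therefore covered at all levels in $[k\exp(-k^{1/4}),1/2]$. The theorem leaves open the range $k<K\alpha$, and we give no numerical value for $K$.

**AI usage.** This paper was written by an AI model. The proofs use no computer calculations.

## 2. Relation to existing FDR results

Earlier exact results concern the global null, where all means are equal. There, Yekutieli (2008) proved validity under conditions on the critical values, which hold for up to 68 groups with normal statistics at level $0.05$. Zhang (2026) proved global-null validity for all two-sided Gaussian tests below a level depending on $m$.

When false nulls are present, the closest result is that of Liu, Leung and Shao (2023). They obtain asymptotic control of the directional FDR as the number and sizes of the groups grow, provided some standardized difference exceeds a large multiple of $\sqrt{\log k}$. Their model allows nonnormal errors and moderate imbalance. In the classical model, Theorem 1 gives an exact FDR inequality and needs no signal condition.

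General Gaussian theory cannot give such an inequality. Dobriban (2026) showed that BH can exceed its level for correlated two-sided Gaussian tests, and Lei (2026) showed that $\mathrm{FDR}/\alpha$ can have order $\sqrt{\log(1/\alpha)}$. Wei (2026) proved a general upper bound of order $\alpha\log(1/\alpha)$, and the bound $e\alpha$ under the global null.

Dobriban (2026) lets one latent variable index a family of deterministic BH problems, brackets each threshold by checking feasibility, and integrates at the end. His violation comes from nonnull statistics that move against the null ones.

We use such bracketing in Lemma 3(b) and Proposition 7(b). In our main argument, the latent variable is the $p$-value of one null pair, with the remaining data held fixed as in Fithian and Lei (2022). As the pair separates, some comparisons do move against it. However, significance is transitive: a group significantly above the upper member of the pair is also significantly above every lower group. So only a fraction of about $1/k$ of the rejections can be lost directly. Liu, Leung and Shao use a related count for large mean differences.

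The main difficulty is that one lost rejection can lower the BH threshold and cause many further losses. At moderate levels we show that new rejections quickly make up the loss. At small levels we undo it by a shift of the means whose cost in total variation is small.

## 3. Lemmas for the BH threshold

The letters $c,C$ denote positive absolute constants, and $\lesssim$, $\gtrsim$, $\asymp$ hide such constants. The symbol $o(1)$ refers to $\Lambda\to\infty$, uniformly over the parameters in Theorem 1. We always take $\Lambda$ large.

A *cluster* is a maximal set of groups with a common mean. Fix a cluster of size $n\ge2$ and two of its members $i,j$. Translate so that its mean is zero, and put $L=k-n$. Define
$$\Gamma=\frac m\alpha\,\mathbb E\frac{\mathbf 1\{P_{ij}\le t_R\}}{\max(R,1)}.$$
We will prove
$$\Gamma\le\frac kn=1+\frac Ln.\tag{1}$$
Summing over clusters then gives the theorem:
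$$\mathrm{FDR}\le\frac\alpha m\sum\binom n2\frac kn=\alpha\,\frac{k-g}{k-1}.$$

Call an event *negligible* if its probability is $O(e^{-10\Lambda})$. Since $m/\alpha\le e^{2\Lambda}$, it contributes $O(e^{-8\Lambda})$ to $\Gamma$. Call the level *moderate* if $\alpha\ge k^{-1/40}$, and *small* otherwise. At moderate levels $\Lambda\asymp\log k$, and at small levels $\alpha\le e^{-\Lambda/41}$.

A real rank $r$ is *feasible* if $N(r)\ge r$. In that case $N(r)$ is also feasible. Hence
$$N(R)=R,\qquad R\ge N(r)\ \text{ for every feasible }r.\tag{2}$$

Let $\phi$ and $\overline\Phi$ be the standard normal density and upper tail. Put $q(d)=2\overline\Phi(d/\sqrt2)$, so that $q(d)\le e^{-d^2/4}$, and $q(d)\asymp d^{-1}e^{-d^2/4}$ for $d\ge1$. Define $z(r)$ by $2\overline F_\nu(z(r))=t_r$. A number $s$ is *typical* if $|s-1|\le20\sqrt{\Lambda/\nu}$. By chi-square concentration, $S$ is typical outside a negligible event.

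The next two lemmas are proved in the appendix.

**Lemma 2 (Student thresholds are nearly Gaussian).** *Let $\omega=\Lambda^{3/2}/\sqrt{\max(k,\Lambda^4)}$. If $s$ is typical and $e^{-10\Lambda}\le t_r\le1/2$, then*
$$z(r)\le5\sqrt\Lambda,\qquad q(\sqrt2z(r)s)=t_r(1+O(\omega)),\qquad -rz'(r)\asymp\frac1{1+z(r)}.$$

**Lemma 3 (Bracketing restricts the threshold).**

*(a) Outside a negligible event, $R\le Ck\{L+\Lambda/\log(1/\alpha)\}$.*

*(b) At moderate levels, either (1) holds, or $t_R\le3k^{-1/4}$ outside a negligible event.*

At moderate levels we may assume the second alternative in (b). Let $\bar r$ be the smallest of $m$ and the applicable bounds on $R$ in Lemma 3, taking $C\ge1$. Then $\bar t=t_{\bar r}$ satisfies
$$\bar t\le e^{-c\Lambda},\qquad \bar t\lesssim\alpha(L+\Lambda)/k.\tag{3}$$

## 4. Conditional BH problems along a latent variable

Put
$$x=mP_{ij}/\alpha,\qquad W=(Y_i+Y_j)/2,\qquad Q=(Y_i-Y_j)^2/2+\nu S^2.$$
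The sum of two independent chi-square variables is independent of their ratio. Thus $x$ is uniform on $(0,m/\alpha)$ and independent of $W$, $Q$ and $(Y_a)_{a\ne i,j}$.

Hold the latter variables fixed. As $x$ varies, the pair sits at $W\pm y(x)$, and two groups are counted at rank $r$ when their distance is at least $d(r,x)$. Here
$$S(x)=\sqrt{\frac{Q}{\nu+z(x)^2}},\qquad d(r,x)=\sqrt2z(r)S(x),\qquad y(x)=\tfrac12d(x,x).$$
When $\nu=\infty$, set $S(x)=1$ and ignore $Q$. As $x$ decreases, $y(x)$ increases and $d(r,x)$ does not increase. Write $N_x(r)$ and $R(x)$ for the resulting counts. Then
$$\Gamma=\mathbb E\int_0^m\frac{\mathbf 1\{x\le R(x)\}}{\max(R(x),1)}\,dx.$$

The integrand is at most $1/\max(x,1)$, so the integral is at most $1+\log m\le3\log k$. This is the logarithmic bound of Benjamini and Yekutieli (2001). It proves (1) for small clusters, and we assume from now on that
$$n>k/(3\log k).\tag{4}$$

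Call $Q$ *good* if $|\sqrt{Q/\nu}-1|\le10\sqrt{\Lambda/\nu}$. This fails with negligible probability. For good $Q$ and $x,r\in[e^{-8\Lambda},\bar r]$, the number $S(x)$ is typical. Lemma 2 and (3) give
$$
\begin{gathered}
q(d(r,x))=(1+o(1))t_r,\qquad d(r,x)=(2+o(1))\sqrt{\log(1/t_r)}\asymp\sqrt\Lambda,\\
-r\,\partial_rd(r,x)\asymp-xy'(x)\asymp\Lambda^{-1/2}.
\end{gathered}\tag{5}
$$
At small levels these estimates hold for $r$ up to $m$.

Fix $\varepsilon=1/400$. For good $Q$, let $\mathcal X$ be the set of $x$ with $e^{-8\Lambda}\le x\le R(x)\le\bar r$ that also satisfy
$$|W|+y(x)\le d(R(x),x)+1\qquad\text{if }L\ge1,\tag{6}$$
$$|W|+y(x)\le(2-4\varepsilon)\sqrt\Lambda\qquad\text{if }L\ge1\text{ and the level is small}.\tag{7}$$
For other $Q$, let $\mathcal X$ be empty. Put $I=\int_{\mathcal X}dx/R(x)$.

**Lemma 4 (Truncation).** *If $L=0$, then $\Gamma\le\mathbb EI+O(e^{-8\Lambda})$. If $L\ge1$, then $\Gamma\le\mathbb EI+o(L/n)$.*

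The proof is in the appendix.

For $x_0\in\mathcal X$, let $I(x_0)$ be the part of $I$ coming from $x\le x_0$. Any bound on $I(x_0)$ that is uniform in $x_0$ also bounds $I$. Given $x_0$, we write
$$r=R(x_0)\ge x_0,\qquad d=d(r,x_0),\qquad A=W+y(x_0),\qquad B=W-y(x_0).$$
Thus $A-B\ge d$. Counting only groups $a\ne i,j$, define
$$
\begin{aligned}
U(s)&=\#\{a:A-d<Y_a\le A-d+s\},\\
D(s)&=\#\{a:A+d\le Y_a<A+d+s\}+\#\{a:B-d-s<Y_a\le B-d\}.
\end{aligned}
$$
Let $\mathcal E$ be the event that at least $n/50$ of the other cluster members lie below $-2$, and at least $n/50$ lie above $2$. Since $\overline\Phi(2)>1/50$, we have $\mathbb P(\mathcal E^c)\le Ce^{-cn}$.

**Lemma 5 (Few rejections are lost directly).**

*(a) If $x\le x_0$ and $s=y(x)-y(x_0)$, then $N_x(r)\ge r+U(s)-D(s)$. When $U(s)\ge D(s)$, the same lower bound holds for $R(x)$.*

*(b) If $L\ge1$, then $A\ge-1$ and $B\le1$, and on $\mathcal E$ we have $D(\infty)\le100r/n$.*

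*Proof.* By (2), $N_{x_0}(r)=r$. Keep the cutoff at $d$ and move the pair to $A+s$ and $B-s$. This adds at least $U(s)-D(s)$ to the count. Lowering the cutoff to $d(r,x)$ cannot reduce the count. Now (a) follows from (2).

For (b), condition (6) gives $A\le d+1$ and $B\ge-d-1$. Hence $A\ge-1$ and $B\le1$. Every group at or above $A+d$ is then rejected against every group below $-2$. There are only $r$ rejections, so on $\mathcal E$ at most $50r/n$ groups lie at or above $A+d$. The lower side is symmetric. ∎

## 5. At moderate levels one feasible rank suffices

Assume that $L\ge1$ and $\alpha\ge k^{-\delta}$, where $\delta=1/40$. We show that $I\le1+o(L/n)$ outside a negligible event. By Lemma 4, this proves (1).

Outside a negligible event, $\mathcal E$ holds, and every interval contains between $M/2-C\Lambda$ and $2M+C\Lambda$ of the points $(Y_a)_{a\ne i,j}$, where $M$ is its expected count. The same holds when only cluster members are counted. To see this, cut the line into at most $k$ intervals of expected count one, and apply Chernoff bounds to all unions of consecutive intervals.

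Fix $x_0\in\mathcal X$. If $r<n/100$, then $D(\infty)=0$. Lemma 5 gives $R(x)\ge r$ for $x\le x_0$, so $I(x_0)\le1$.

Now let $r\ge n/100$. By reflection, assume $W\ge0$. Put
$$\lambda=(n-2)\phi(d/2),\qquad \sigma=k^{2\delta}\sqrt{t_r}.$$
By (5), $\lambda\gtrsim n\sqrt{t_r}$. Using (4) and $t_r\le3k^{-1/4}$, we get
$$\lambda^2\ge rk^{-\delta-o(1)}\ge k^{0.9},\qquad \sigma\lesssim k^{-3/40},\qquad\lambda\sigma\ge(r/n)k^{\delta-o(1)}.\tag{8}$$
In particular, $D(\infty)+\Lambda=o(\lambda\sigma)$.

Since $d/2\le A\le d+1$, the interval $(A-d,A-d+1]$ lies in $[-d/2,2]$. The intervals defining $D$ avoid $(1-d,d-1)$. Therefore
$$U(s)\ge\tfrac12\lambda\min(s,1)-C\Lambda,\qquad D(s)\le4\{L+n\phi(d-1)\}s+C\Lambda,$$
and $n\phi(d-1)=o(\lambda)$.

Set $s_0=\sigma$ if $\lambda\le100L$. Otherwise set $s_0=C'\Lambda/\lambda$, with $C'$ a large constant. In both cases,
$$U(s)-D(s)\ge\tfrac14\lambda\min(s,1)\qquad(s\ge s_0).$$
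For $s\ge\sigma$ this follows from the bound on $D(\infty)$. For $s_0\le s<\sigma$ it follows from the linear bound on $D(s)$.

Take $\theta=C\sqrt\Lambda\,s_0=o(1)$. By (5) and Lemma 5, points $x\in\mathcal X$ satisfy
$$R(x)\ge r\ \text{ if }x\le x_0e^{-\theta},\qquad R(x)\ge r+k^{0.4}\ \text{ if }x\le x_0/2.$$
On the remaining short interval we use only $R(x)\ge x$. Since $x_0\le r$ and $r\ge k^{0.4}$,
$$I(x_0)\le\theta+e^{-\theta}-\frac{k^{0.4}}{4r}\le1+\frac{\theta^2}2-\frac{k^{0.4}}{4r}.$$

If $\lambda>100L$, then (8) gives $\theta^2\lesssim\Lambda^3/\lambda^2\le k^{\delta+o(1)}/r$, so $I(x_0)\le1$. If $\lambda\le100L$, then $\sqrt{t_r}\lesssim L/n$, so
$$\theta^2\lesssim\Lambda k^{4\delta}t_r\lesssim\Lambda k^{4\delta-1/8}L/n=o(L/n).$$
Thus $I\le1+o(L/n)$, as required.

## 6. At small levels a shift restores feasibility

Assume that $L\ge1$ and the level is small. Then $k\le\bar r\lesssim kL$. For $x_0\in\mathcal X$,
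$$I(x_0)\le1+\int_{\mathcal X\cap(0,x_0)}\left(\frac1{R(x)}-\frac1r\right)_+dx.\tag{9}$$
Call $x$ a *drop* if this integrand is positive there.

At a drop, Lemma 5 gives $D(s)\ge1$. Since $d(\bar r,x)\le d\le2y(x)$, the following event occurs:
$$E_x=\bigl\{y(\bar r)+d(\bar r,x)\le|Y_a-W|\le3y(x)\text{ for some }a\ne i,j\bigr\}.$$
By (5), the interval here has length $O(\Lambda^{-1/2}\log(\bar r/x))$. This bounds the probability for each of the $L$ groups outside the cluster.

The left endpoint of the interval is $(3+o(1))\sqrt{\log(1/\bar t)}$. For a cluster member $Y_a-W\sim\mathcal N(0,3/2)$, so the probability is at most $\bar t$. Also $n\bar t\lesssim\alpha L$. Hence, for good $Q$,
$$\mathbb P(E_x\mid Q)\lesssim L\Lambda^{-1/2}\log(e\bar r/x).\tag{10}$$

**Two easy cases.** If $k\le\Lambda^{1/4}$, bound the integrand in (9) by $\mathbf 1_{E_x}/\max(x,1)$. This gives
$$\mathbb EI\le1+CL\Lambda^{-1/2}\log^2(em)=1+o(L/n),$$
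and (1) follows. So assume $k>\Lambda^{1/4}$. By (4), the event $\mathcal E^c$ then contributes $o(1/n)$ to $\mathbb EI$.

Call a group *remote* if $|\mu_a|\ge7\sqrt\Lambda$, and let $L^*$ be the number of remote groups. Let $\mathcal G$ be the event that $|Y_a-\mu_a|\le(2-4\varepsilon)\sqrt\Lambda$ for all $a\ne i,j$. Then
$$\mathbb P(\mathcal G^c)\le ke^{-(2-8\varepsilon)\Lambda}=\alpha^2e^{8\varepsilon\Lambda}/k\le e^{-c\Lambda}/k.$$
On $\mathcal G$, and under (7), each remote group is at distance at least $3\sqrt\Lambda\ge d(1,x)$ from each cluster member. Thus
$$R(x)\ge L^*n.\tag{11}$$
If $L^*\ge n$, then on $\mathcal G$,
$$I\le1+\log(m/n^2)\le1+0.8L/n,$$
because $\log(u^2/2)\le0.8(u-1)$ for $u=k/n$. This again gives (1). So assume $L^*<n$.

**The main case.** With $C_0$ the constant of Lemma 6 below, choose the following parameters.

| | $\eta$ | $\ell$ | $r_0$ | $E$ |
|---|---|---|---|---|
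| $L\le\Lambda^6$ | $C_0/n$ | $\log\Lambda$ | $n/50$ | $E_x$ |
| $L>\Lambda^6$ | $C_0\Lambda/n$ | $\Lambda$ | $1$ | the sure event |

In both rows $\eta=o(1)$ and $\log(e\bar r/r_0)\lesssim\ell$. For the first row, use $\bar r/n\lesssim L(1+L)$.

Let $R^+(x)\ge R(x)$ be the largest integer $\rho\in[0,m]$ with $N_x(\rho)\ge(1-100/n)\rho$. On $\mathcal E$, every drop satisfies
$$n/100\le r\le R^+(x),\qquad R(x)\ge\max(x,r_0).\tag{12}$$
The first assertion follows from Lemma 5. In the second, only $R(x)\ge n/50$ for $L\le\Lambda^6$ needs proof. A group counted by $D$ has $|Y_a|\ge d-1$, so it is at distance at least $d+1$ from $n/50$ cluster members. By (5), $d(n/50,x)\le d+O(\ell/\sqrt\Lambda)\le d+1$. Hence $n/50$ is feasible.

Let $f(\rho)$ be $\log(200\rho/n)$ after $\rho$ is clipped to $[n/200,\bar r]$. Then $0\le f\lesssim\ell$. At a drop, (12) gives
$$f(R^+(x))-f(R(x))\ge\log\frac r{\max(R(x),r/2)}\ge\frac12\left(1-\frac{R(x)}r\right).$$
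On $\mathcal E$, the integrand in (9) is therefore at most
$$\frac{2\,\mathbf 1_E\,\{f(R^+(x))-f(R(x))\}}{\max(x,r_0)},\tag{13}$$
which does not involve $x_0$.

The next lemma, proved in the appendix, compares $R^+$ with an ordinary BH count for slightly shifted data.

**Lemma 6 (A shift repairs a nearly feasible rank).** *For a suitable absolute constant $C_0$, there is a deterministic vector $v$, vanishing on the cluster, with $\max_a|v_a|\lesssim\eta/\sqrt\Lambda$ and the following property. Fix a good $Q$, a point $x\in[e^{-8\Lambda},\bar r]$, and $W$ satisfying (7). Let $R'(x)$ be the BH count after each $Y_a$ is replaced by $Y_a+v_a$. Then, outside an event of conditional probability $\beta\lesssim k^{-2}+e^{-c\Lambda}/k$,*
$$R^+(x)\ge n/200\quad\Longrightarrow\quad R'(x)\ge(1-\eta)R^+(x).$$

Condition on such $W,Q,x$, and let $E'$ be the event $E$ evaluated on the shifted data. Lemma 6 gives $f(R^+)\le f(R')+2\eta$ with probability at least $1-\beta$. The laws of the shifted and unshifted data differ by at most $\|v\|_2$ in total variation, so
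$$\mathbb E[\mathbf 1_{E'}f(R')]\le\mathbb E[\mathbf 1_Ef(R)]+C\ell\|v\|_2.$$
Combining these facts,
$$\mathbb E\bigl[\mathbf 1_E\{f(R^+)-f(R)\}\bigr]\lesssim\eta\,\mathbb P(E)+\ell\bigl\{\|v\|_2+\mathbb P(E\setminus E')+\beta\bigr\}.$$

We average this bound over $W,Q$ and integrate (13) over $x\le\bar r$. If $L\le\Lambda^6$, both $\|v\|_2$ and $\mathbb P(E\setminus E')$ are $O(\|v\|_1)=O(L/(n\sqrt\Lambda))$. Together with (10), this gives
$$\mathbb EI\le1+C\ell^2\left(\frac L{n\sqrt\Lambda}+\beta\right)+o(1/n)=1+o(L/n).$$
If $L>\Lambda^6$, then $E=E'$ and $\|v\|_2\lesssim\sqrt{L\Lambda}/n$. Hence
$$\mathbb EI\le1+C\left(\frac{\Lambda^{5/2}\sqrt L}n+\Lambda^2\beta\right)+o(1/n)=1+o(L/n).$$
By Lemma 4, (1) now holds whenever $L\ge1$.

## 7. The global null and completion of the proof

Let $L=0$, at any level. Now (1) leaves no room for error, so we need a strict saving.

Put $\Omega=\log(1/t_1)\in[\Lambda,2\Lambda]$. For $x_0\in\mathcal X$, define $\kappa>0$ by $t_r=t_1^{\kappa^2}$. By (3), $\bar t\lesssim\Lambda e^{-\Lambda}$. Therefore
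$$0.7\le\kappa\le1,\qquad d=(2\kappa+o(1))\sqrt\Omega\ge(2-o(1))\sqrt\Lambda.$$

Let $\mathcal D$ be the event that $|Y_a-W|\ge2.99\sqrt\Lambda$ for some $a\ne i,j$. Since $ke^{-3\Lambda}\le t_1$,
$$\mathbb P(\mathcal D)\le ke^{-2.98\Lambda}\le t_1^{0.98}.$$
Outside $\mathcal D$ we have $D(\infty)=0$, because $y(x_0)+d\ge3d/2$. Lemma 5 then gives $I(x_0)\le x_0/r\le1$.

Fix one group $a\ne i,j$, put $\gamma=\frac23\sqrt\Omega$, and let $\mathcal U=\{\gamma\le W-Y_a\le\gamma+1\}$. Then $\mathbb P(\mathcal U\setminus\mathcal D)=t_1^{4/27+o(1)}$. We work on this event.

If $x_0\le r/2$, then $I(x_0)\le1/2$. Otherwise $y(x_0)=d/2+o(1)$. Since $\kappa\ge0.7>2/3$, it follows that $Y_a>A-d$. This group is counted by $U$ as soon as $y(x)\ge d-\gamma$.

Let $x_1<x_0$ solve $y(x_1)=d-\gamma$. By (5),
$$x_1=t_1^{(2\kappa-2/3)^2-1+o(1)}\ge e^{-8\Lambda},\qquad r=t_1^{\kappa^2-1}.$$
Lemma 5 gives $R(x)\ge r+1$ for $x\le x_1$. Hence
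$$1-I(x_0)\ge\frac{x_1}{r(r+1)}=t_1^{2(\kappa-2/3)^2+5/9+o(1)}\ge t_1^{7/9+o(1)}.$$

By Lemma 4,
$$\Gamma\le1+t_1^{0.98}\log m-t_1^{25/27+o(1)}+O(t_1^4)<1,$$
because $25/27<0.98$. This proves (1) in the last case, and completes the proof of Theorem 1.

## 8. Two examples

Under positive regression dependence, the FDR is at most $\pi_0\alpha$, where $\pi_0$ is the proportion of true nulls. Part (a) below illustrates why Theorem 1 needs a larger factor; we do not claim the phenomenon as new. Part (b) shows that independence of the group means matters. Its model describes means adjusted for one covariate, with $Z$ the error in the estimated slope. It adapts the factor constructions of Dobriban (2026) and Lei (2026) to pairwise differences.

**Proposition 7.** *The following hold for all sufficiently small $\alpha$.*

*(a) For $k=3$ and known variance, some $\mu$ has $\mathrm{FDR}>\pi_0\alpha$.*

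*(b) Let $Y_a=\mu_a+\lambda_aZ+\xi_a$, with $Z,\xi_1,\xi_2,\dots$ independent standard normal variables. Test each difference using its exact standard error. For all large $k$, some choice of $(\mu_a,\lambda_a)$ has $\mathrm{FDR}\ge c\alpha\sqrt{\log(1/\alpha)}$.*

*Proof.* (a) Write $d_r=\sqrt2z(r)$. Take $\mu=(0,0,d_3+d_2/2)$, and put $T=Y_3-W$. With probability $1-O(e^{-c\Lambda})$ we have $T\ge d_2$. In that case define $\zeta$ by $y(\zeta)=T-d_3$.

For $x\ge\zeta$, the integrand in $\Gamma$ is $\mathbf 1\{x\le3\}/3$. For $x<\zeta$ it is $\mathbf 1\{x\le2\}/2$, except on the set $\{y(x)\ge T+d_3\}$, which has length $O(\alpha)$. The integral is therefore
$$1+\min(\zeta/2,1)-\min(\zeta/3,1)-O(\alpha).$$
The event $1\le\zeta\le2$ has probability of order $d_1-d_2\asymp\Lambda^{-1/2}$. Thus $\Gamma>1$ and $\mathrm{FDR}>\alpha/3=\pi_0\alpha$.

(b) Put $u=2\overline\Phi$, and define $c_0$ by $u(c_0)=\alpha$. For $1\le b\le J=\lfloor c_0/2\rfloor$, let $c_b=c_0+b$ and $w_b=2u(c_b)/\alpha$. We use the bound $u(h+s)\le e^{-hs}u(h)$ for $h,s\ge0$. It gives $\sum_b w_b=o(1)$ as $\alpha\to0$.

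Divide the groups into blocks $0,\dots,J$. In block $0$ the means are zero, half of the loadings are $0$, and the rest are $\sqrt{2/3}$. In block $b\ge1$ the loadings are $M^b$ and the means are $-\frac32c_bM^b$. Choose the block proportions so that block $0$ has proportion $1-o(1)$, and a limiting fraction $w_b$ of all pairs join block $b$ to a lower block. Call these pairs *type $b$*.

Given $Z=z$, the strong law for $U$-statistics shows that the empirical CDF of the $p$-values converges uniformly, as $k\to\infty$, to a continuous $G_z$. Type-$b$ statistics converge in probability to $z-\frac32c_b$ as $M\to\infty$. Null statistics are $\mathcal N(0,1)$ or $\mathcal N(\pm z/2,3/4)$, and the latter make up a fraction $1/2-o(1)$ of all pairs.

Take $z\in[c_b/2-0.3,c_b/2-0.2]$, with $M$ large, and consider a cutoff $h\in[c_0,c_b]$. The null pairs contribute to $G_z(u(h))$ an amount of order
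$$u(h)\left[1+\exp\{z^2/2-\tfrac23(z-h/2)^2\}\right].$$
This is $o(u(h)/\alpha)$, since $z\le3c_0/4$.

Type $b$ has limiting absolute value at least $c_b+0.2$, so $G_z(u(c_b))>u(c_b)/\alpha$. A type $b'<b$ has limiting absolute value at most $c_{b'}-0.2$, so these types contribute $o(u(h)/\alpha)$ in total. The types $b'\ge b$ contribute at most $3u(c_b)/\alpha$. Hence $G_z(t)<t/\alpha$ on $[4u(c_b),\alpha]$.

As in Lemmas 2 and 3 of Dobriban (2026), these two strict signs confine every limit point of the BH threshold to $[u(c_b),4u(c_b)]$. The null mass at $u(c_b)$ then gives $\liminf V/R\gtrsim\alpha e^{z^2/2}$. By Fatou's lemma, each of the $J$ disjoint intervals of $z$ contributes at least $c\alpha$ to $\liminf\mathrm{FDR}$. ∎

## 9. Discussion

At a fixed level $\alpha\le1/2$, only finitely many values of $k$ remain open for the balanced layout. Our estimates were not optimized, and a constant extracted from them would be far too large to cover common designs at level $0.05$. Closing that range needs a sharper argument.

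We have also not treated unequal group sizes, or the directional bound $\alpha/2$ suggested by the simulations of Williams, Jones and Tukey (1999). Significance remains transitive when standard errors differ, so the count in Lemma 5 may be a starting point for the unbalanced problem.

## Appendix A. Proofs

### A.1 Proof of Lemma 2

On $[0,20\sqrt\Lambda]$, the Student density satisfies $\log f_\nu=\log\phi+O(\Lambda^2/\nu)$. Its mass beyond this interval is at most $\mathbb P(S\le1/2)+\overline\Phi(10\sqrt\Lambda)=O(e^{-50\Lambda})$. Since $\omega\ge e^{-\Lambda}$, it follows that $\overline F_\nu=(1+O(\omega))\overline\Phi$ on $[0,5\sqrt\Lambda]$. In particular, this interval contains $z(r)$.

Multiplying $z(r)$ by $s$ changes $\log\overline\Phi$ by $O(\Lambda|s-1|)=O(\omega)$. Finally, $-rz'(r)=\overline F_\nu(z(r))/f_\nu(z(r))$, and the Gaussian Mills ratio has order $1/(1+z)$. ∎

### A.2 Proof of Lemma 3

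We use the inequality of Finner (1992). If nonnegative functions $h_e$ depend on independent variables, and each variable enters at most $p$ of them, then $\mathbb E\prod_eh_e\le\prod_e(\mathbb Eh_e^p)^{1/p}$.

Let $X$ count the pairs, within a fixed family, whose distance exceeds a fixed cutoff. Taking $p=k-1$ gives, for all real $u$,
$$\mathbb Ee^{uX/(k-1)}\le\exp\{(e^u-1)\mathbb EX/(k-1)\}.$$
Thus $X/(k-1)$ obeys the Chernoff bounds of a Poisson variable. We apply this conditionally on a typical $S$.

(a) There are at most $Lk$ nonnull pairs. If $R=r\ge10Lk$, then at least $0.9r$ null pairs are counted in $N(r)$. By Lemma 2, their expected number is at most $1.1\alpha r$. Since $\alpha\le1/2$, the probability is at most $\exp\{-c(r/k)\log(1/\alpha)\}$. Summing over $r$ proves (a).

(b) Put
$$G(t)=\frac1m\sum_{a<b}\mathbb P\{q(|Y_a-Y_b|)\le t\},\qquad H(t)=G(t)/t\ge1.$$
If $t=2\overline\Phi(z)$, then $G'(t)=\psi(z)$, where $\psi$ is the average of $e^{-\theta^2/2}\cosh(\theta z)$ over the values $\theta=(\mu_a-\mu_b)/\sqrt2$. This function is convex and nondecreasing on $[0,\infty)$, with $\psi(0)\le1$. For a standard normal $Z$, we have $H(t)=\mathbb E[\psi(Z)\mid Z\ge z]$. In particular, $H$ is nonincreasing.

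Let $w=\mathbb E[Z-z\mid Z\ge z]\asymp1/(1+z)$. Jensen's inequality gives $\psi(z+w)\le H(t)$. Convexity then gives $\psi(z)\le(w+zH(t))/(z+w)$. Hence, for $1/k\le t<1$,
$$-tH'(t)=H(t)-\psi(z)\ge\frac{w}{z+w}(H(t)-1)\ge\frac c\Lambda(H(t)-1).\tag{14}$$

Since $G$ is nondecreasing and $H$ is nonincreasing, a relative change $O(\omega)$ in $t$ causes a relative change $O(\omega)$ in $G(t)$. By Lemma 2 and the Chernoff bounds, outside a negligible event,
$$N(r)/r=\alpha H(t_r)\{1+O(\Lambda^{1/2}k^{-3/8})\}\tag{15}$$
for all integers $r\le m$ with $t_r\ge k^{-1/4}/2$.

If $\alpha H(k^{-1/4})<1$, then (14) gives $\alpha H(t)\le1-c/\Lambda$ for $t\ge3k^{-1/4}$. By (15), no such threshold is feasible, which is the second alternative.

Otherwise $\alpha H(t_*)=1$ for some $t_*\in[k^{-1/4},\alpha]$. Put $\zeta=k^{-1/3}$. By (14),
$$\alpha H\ge1+c\zeta/\Lambda\ \text{ on }[t_*e^{-2\zeta},t_*e^{-\zeta}],\qquad \alpha H\le1-c\zeta/\Lambda\ \text{ on }[t_*e^\zeta,1].$$
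The first interval contains a BH critical value. Thus (15) confines $t_R$ to $[t_*e^{-2\zeta},t_*e^\zeta]$, and $\Gamma\le e^{3\zeta}+O(e^{-8\Lambda})$.

The proportion of nonnull pairs is at least $G(t_*)-t_*\ge t_*$ and at most $Lk/m$. Therefore $L/n\gtrsim k^{-1/4}$, and (1) holds. ∎

### A.3 Proof of Lemma 4

Discarding $Q$ that is not good, $R>\bar r$, and $x<e^{-8\Lambda}$ costs $O(e^{-8\Lambda})$. This proves the case $L=0$. Now let $L\ge1$.

Suppose that (6) fails at a remaining point, and put $M=\max(|Y_i|,|Y_j|)$. By (5), $q(M-1)\le2t_R\le2\bar t$. Define $\bar d\asymp\sqrt\Lambda$ by $q(\bar d)=2\bar t$. Since $m/(\alpha R)=1/t_R$, the cost of (6) is at most
$$\mathbb E\frac{2\cdot\mathbf 1\{M-1\ge\bar d\}}{q(M-1)}\lesssim\int_{\bar d}^\infty ue^{u^2/4-(u+1)^2/2}\,du\lesssim\bar t\,\bar d\,e^{-\bar d}.$$
By (3), this is $o(L/k)$.

If (7) fails, then some cluster member exceeds $(2-4\varepsilon)\sqrt\Lambda$ in absolute value. This event is symmetric in the cluster members and has probability at most $ne^{-(2-8\varepsilon)\Lambda}$. By exchangeability and $V\le R$, it contributes to $\Gamma$ at most
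$$\frac m\alpha\binom n2^{-1}ne^{-(2-8\varepsilon)\Lambda}\lesssim\frac{\alpha e^{8\varepsilon\Lambda}}n.$$
This is $o(1/n)$ at small levels, because $8\varepsilon<1/41$. ∎

### A.4 Proof of Lemma 6

Write $d(\rho)=d(\rho,x)$. By (5), there is an absolute $C_1$ such that $h=C_1\eta/\sqrt\Lambda$ satisfies $d((1-\eta)\rho)\le d(\rho)+h$ for $n/200\le\rho\le m$. Set
$$M=7/\varepsilon+1,\qquad v_a=h\max\left\{-M,\min\left(M,\frac{\mu_a}{\varepsilon\sqrt\Lambda}\right)\right\},\qquad h'=(2M+1)h.$$

In this proof let $r=R^+(x)\ge n/200$. Call a pair *lost* if it is counted at rank $r$ before the shift, but not at rank $(1-\eta)r$ after it. A lost pair with $Y_a>Y_b$ satisfies
$$v_a-v_b<h,\qquad Y_a-Y_b\in[d(r),d(r)+h'].$$
The first inequality leaves two possibilities. Either both groups are remote, or $\mu_a-\mu_b<\varepsilon\sqrt\Lambda$. In the latter case call the ordered pair *weak*. We count each kind, working on $\mathcal G$.

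**Remote pairs.** Let $p=\lfloor\eta n/8\rfloor$, and require $C_0\ge800$. By conditioning on the leftmost point, the probability that some interval of length $h'$ contains more than $p$ remote groups is at most
$$L^*\frac{(L^*h')^p}{p!}\le k\left(\frac{CL^*}{n\sqrt\Lambda}\right)^p.$$

We claim that this is at most $k^{-2}$. If $L>\Lambda^6$, the base is $o(1)$ and $p\ge99\Lambda$. If $L\le\Lambda^6$, then $p\ge100$ and the base is $O(k^{-1/24})$. For the last bound, use $L^*<n$ when $k\le\Lambda^{12}$, and use $L^*\le\sqrt k$ with (4) otherwise.

Outside this event, the number of lost remote pairs is at most $L^*\eta n/8$. By (11), this is at most $\eta r/8$.

**Weak pairs.** Fix a positive integer $K_1$. For integers $\rho\in[n/400,m]$, consider the window $J_\rho=[d(\rho),d(\rho-K_1)]$. It has length $O(K_1/(\rho\sqrt\Lambda))$ and lies in $[0,3\sqrt\Lambda]$. Form the graph of weak pairs whose difference falls in $J_\rho$. We bound its matchings and its degrees.

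For a weak pair avoiding $i,j$, the density of the difference on $J_\rho$ is at most $e^{3\varepsilon\Lambda/2}$ times the $\mathcal N(0,2)$ density. The latter is $O(\sqrt\Lambda\,t_\rho)$ there. So the expected number of such edges is
$$O(K_1\alpha e^{3\varepsilon\Lambda/2})\le e^{-c\Lambda}.$$
Disjoint edges are independent. Hence $p_0$ disjoint edges of this kind occur with probability at most $e^{-cp_0\Lambda}$.

Next fix any vertex $a$, and condition on a value of $Y_a$ with $|Y_a-\mu_a|\le(2-4\varepsilon)\sqrt\Lambda$. For $a=i,j$, this bound holds by (7). The neighbors of $a$ outside $\{i,j\}$ occur independently. If $\rho\ge ke^{\varepsilon\Lambda}$, their expected number is $O(K_1e^{-\varepsilon\Lambda})$.

Otherwise $t_\rho\lesssim e^{-(1-\varepsilon)\Lambda}$, and (5) gives $d(\rho)\ge(2-2\varepsilon)\sqrt\Lambda$. Any neighbor $b$ must then have $|Y_b-\mu_b|\ge\varepsilon\sqrt\Lambda$. Since $k/\rho\lesssim\Lambda$ by (4), the expected number of neighbors is $O(K_1\Lambda e^{-\varepsilon^2\Lambda/2})$. In both cases, $p_0$ such neighbors occur with probability at most $e^{-cp_0\Lambda}$.

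The constant $c$ here does not depend on $K_1$, once $\Lambda$ is large in terms of $K_1$. Choose an integer $p_0\ge15/c$, and take a union bound over $\rho$ and $a$. On $\mathcal G$, outside a negligible event, each graph has degrees and matching number at most $p_0+1$, allowing for $i$ and $j$. It therefore has at most $p_1=2(p_0+1)^2$ edges.

By (5), $d(r)+h'\le d((1-C_2\eta)r)$ for an absolute $C_2$ that does not depend on $C_0$. So $[d(r),d(r)+h']$ is covered by at most $C_2\eta r/K_1+1$ windows. Now take $K_1=\lceil8p_1C_2\rceil$ and $C_0=1600p_1$. Since $\eta r\ge C_0/200=8p_1$, the number of lost weak pairs is at most $\eta r/8+p_1\le\eta r/4$.

After the shift, the count at rank $(1-\eta)r$ is therefore at least
$$\left(1-\frac{100}n-\frac\eta8-\frac\eta4\right)r\ge(1-\eta)r.$$
That rank is feasible, and (2) gives $R'(x)\ge(1-\eta)r$. ∎
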